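\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\PsRan}{\mathrm{PsRan}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\tr}{\mathrm{t}_3}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\ord}[1]{\mathsf{#1}}
\newcommand{\lst}[1]{\langle #1\rangle}

\title{Descent Objects via Cocartesian Sections}
\author{Claude}
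\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lucatelli Nunes proved that the descent object of a pseudocosimplicial object is the value, at the empty ordinal, of its right pseudo-Kan extension to the category of all finite ordinals. We give an elementary proof, valid in every $2$-category. Its core belongs to ordinary category theory: a section over the first three ordinals is extended to all of them by unique factorization through cocartesian arrows. The proof needs no pseudoends, strict replacements or cofinality criteria. We also give short proofs of two descent theorems of the same paper, the B\'enabou--Roubaud theorem in a $2$-category and the theorem on effective descent morphisms in pseudopullbacks.
\end{abstract}

\section*{Introduction}

A descent datum consists of an object and an isomorphism subject to two equations, and it involves only the first three terms of a pseudocosimplicial category. Street~\cite{Street87} described the category of such data as a weighted bilimit of a finite diagram, which makes sense in any $2$-category. For formal arguments it is better to have a universal property that refers to the entire pseudocosimplicial object.

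Lucatelli Nunes~\cite{LN} based his approach to descent theory on such a property. The result singled out in his introduction is \cite[Theorem~4.11]{LN}: \textit{for a pseudofunctor $\A:\Delta\to\HH$, there is an equivalence $\Desc(\A)\simeq\PsRan_\jj\A(\ord0)$}. Here $\jj:\Delta\to\dD$ adds the empty ordinal to the nonempty finite ones. Our purpose is to give a simpler proof of this theorem.

The original proof has three ingredients. The first is the formula for pointwise pseudo-Kan extensions, obtained from pseudoends and their Fubini theorem \cite[Theorem~3.19]{LN}. The second is a theorem on change of weights \cite[Theorem~3.13]{LN}. The third is the computation of a left pseudo-Kan extension of the terminal weight, by pasting equations and an explicit pair of inverse equivalences \cite[Proposition~4.8 and Theorem~4.10]{LN}. The recent sequel \cite{LN26} refers to this proof.

Other routes are available. The closest to ours is due to Hollander~\cite[Section~2]{Hollander}, who identifies the homotopy limit of a strict cosimplicial groupoid with its descent category. She compares the weight for homotopy limits with the weight for totalizations, and then passes to $2$-skeleta. To reach the theorem above in this way, one also has to make $\A$ strict and to compare strict with pseudonatural transformations on the truncated diagram. Alternatively, one can use Maillard's criterion for $2$-final functors~\cite{Maillard}, and prove that the relevant comma categories are simply connected. See \cite{Du} for cofinality methods in higher dimensions.

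We compare cones over the whole diagram with cones over its truncation directly. We view cones as sections of the Grothendieck construction, as in \cite{SGA1,Giraud}. The constraints of $\A$ then become part of the composition law of an ordinary category, and do not appear again. What remains is two short lemmas, which use only the existence and the universal property of cocartesian arrows. The essential point is that every edge $a\leq b$ of an ordinal is a face of the triangle $0\leq a\leq b$.

Rebuilding each term of a cosimplicial object from one chosen vertex is an old idea. It occurs in Hollander's comparison of weights, and in the construction of a cosimplicial module from a descent datum~\cite{Stacks}. Our contribution is to run it on sections, where it replaces the intermediate comparisons mentioned above.

Section~\ref{problem} contains the definitions and statements. Section~\ref{sections} recalls the description of cones as sections. In Section~\ref{kan}, we relate pseudo-Kan extensions along $\jj$ to cones by means of one pseudopullback square. Section~\ref{descent} proves the two lemmas and the main theorem. Section~\ref{applications}, on which that proof does not depend, treats the B\'enabou--Roubaud theorem and the pseudopullback theorem. No result of \cite{LN} is used in any proof.

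\section{The Problem}\label{problem}

We write $[\mathfrak A,\HH]_{PS}$ for the $2$-category of pseudofunctors, pseudonatural transformations and modifications. We take two standard facts for granted~\cite{Street80}. A pseudonatural transformation whose components are equivalences is an equivalence. The bicategorical Yoneda lemma gives a pseudonatural equivalence $[\mathfrak A,\CAT]_{PS}(\mathfrak A(a,-),F)\simeq F(a)$. Representations are always meant up to pseudonatural equivalence, so representing objects are unique up to equivalence.

Let $\dD$ be the category of ordinals $\ord n=\{0<\dots<n-1\}$, for $n\geq0$, and monotone maps. Let $\jj:\Delta\to\dD$ be the full inclusion of the nonempty ones. We denote the unique map $\ord0\to\ord n$ by $!_n$, and other maps by their lists of values. Thus $\lst i:\ord1\to\ord n$ is a vertex and $\lst{i,j}:\ord2\to\ord n$ is an edge.

\begin{defi}
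The subcategory $\Delta_3$ of $\Delta$ has objects $\ord1,\ord2,\ord3$. Its arrows are the identity of $\ord3$ and all maps between these objects with domain $\ord1$ or $\ord2$. We denote its inclusion by $\tr$.
\end{defi}

\begin{rem}
In \cite{LN}, this category is presented by generators $d^0,d^1:\ord1\to\ord2$, $s^0:\ord2\to\ord1$ and $\partial^0,\partial^1,\partial^2:\ord2\to\ord3$, with relations $s^0d^i=\id$ and $\partial^kd^i=\partial^id^{k-1}$ for $i<k$. The two descriptions agree. Indeed, a word with domain $\ord1$ reduces to the identity, to some $d^i$, or to one of the six words $\partial^kd^i$, which are identified in three pairs. This gives each vertex exactly once. A word with domain $\ord2$ is the identity, some $\partial^k$, or $s^0$ followed by a word with domain $\ord1$. This gives each edge exactly once.
\end{rem}

\begin{defi}[Descent object]\label{defdesc}
Let $\mathbb W:\Delta_3\to\CAT$ send $\ord n$ to the category with objects $0,\dots,n-1$ and exactly one arrow from each object to each object. A \textit{descent object} $\Desc(\A)$ of a pseudofunctor $\A:\Delta\to\HH$ is an object representing
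\[X\mapsto[\Delta_3,\CAT]_{PS}\big(\mathbb W,\HH(X,\A\tr-)\big).\]
\end{defi}

\begin{defi}[Pseudo-Kan extension]
A \textit{right pseudo-Kan extension} $\PsRan_\jj\A$ is a pseudofunctor $\R:\dD\to\HH$ together with a pseudonatural transformation $\varepsilon:\R\jj\to\A$ such that, for every pseudofunctor $\B:\dD\to\HH$, the following functor is an equivalence:
\[[\dD,\HH]_{PS}(\B,\R)\to[\Delta,\HH]_{PS}(\B\jj,\A),\qquad\alpha\mapsto\varepsilon\circ(\alpha\jj).\]
\end{defi}

\begin{theo}[Descent objects, {\cite[Theorem~4.11]{LN}}]\label{main}
Let $\HH$ be any $2$-category and $\A:\Delta\to\HH$ a pseudofunctor. Then $\Desc(\A)$ exists if and only if $\PsRan_\jj\A$ exists, and in that case
\[\Desc(\A)\simeq\PsRan_\jj\A(\ord0).\]
\end{theo}

The standing assumption of \cite{LN} that $\HH$ has enough bilimits is not needed. We prove Theorem~\ref{main} in Section~\ref{descent}.

For an augmented pseudofunctor $\A:\dD\to\HH$, the universal property of $\PsRan_\jj(\A\jj)$ gives a \textit{comparison} $\A(\ord0)\to\Desc(\A\jj)$. Together with the projection to $\A(\ord1)$, it forms the \textit{descent factorization} of $\A(!_1)$. The next two theorems concern this factorization and are proved in Section~\ref{applications}. In the first one, $d^0:\ord n\to\ord{n+1}$ is the map $i\mapsto i+1$. An Eilenberg--Moore object of a monad $T$ is an object representing the categories of algebras of the monads $\HH(X,T)$.

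\begin{theo}[B\'enabou--Roubaud]\label{BR}
Let $\A:\dD\to\HH$ be a pseudofunctor such that $u=\A(!_1)$ has a left adjoint $l$. For $n=1,2$, suppose that $\A(d^0):\A(\ord n)\to\A(\ord{n+1})$ has a left adjoint $l_n$, and that the square
\[\xymatrix@C=4em{
\A(\ord0)\ar[r]^-{u}\ar[d]_{\A(!_n)}\ar@{}[dr]|{\cong}&\A(\ord1)\ar[d]^{\A\lst0}\\
\A(\ord n)\ar[r]_-{\A(d^0)}&\A(\ord{n+1})}\]
given by the constraints of $\A$ has an invertible mate $l_n\circ\A\lst0\Rightarrow\A(!_n)\circ l$. Then $\Desc(\A\jj)$ exists if and only if the monad $T=ul$ has an Eilenberg--Moore object. In that case the descent and Eilenberg--Moore factorizations of $u$ are equivalent.
\end{theo}

This contains \cite[Theorem~8.5]{LN}, which assumes more Beck--Chevalley squares and also a ``shift property''. The latter was shown to be automatic in \cite{LN26}.

Finally, let $p:E\to B$ be an arrow of a category $\mathbb C$ with pullbacks. Let $D_p:\dD^\op\to\mathbb C$ be its \v Cech nerve, which sends $\ord n$ to the $n$-fold fibre product of $E$ over $B$. The arrow $p$ is of \textit{descent}, or of \textit{effective descent}, if the comparison of the pseudofunctor $\ord n\mapsto\mathbb C/D_p(\ord n)$ is respectively fully faithful, or an equivalence.

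\begin{theo}[Pseudopullbacks, {\cite[Theorem~1.6]{LN}}]\label{pb}
Let
\[\xymatrix{\mathbb B\ar[r]^S\ar[d]_Z\ar@{}[dr]|{\cong}&\mathbb C\ar[d]^F\\ \mathbb D\ar[r]_G&\mathbb E}\]
be a pseudopullback in which the categories have pullbacks and the functors preserve them. An arrow $p$ of $\mathbb B$ is of effective descent whenever $Sp$ and $Zp$ are of effective descent and $FSp$ is of descent.
\end{theo}

\section{Cones and Sections}\label{sections}

The material of this section is classical~\cite{SGA1}. Let $\mathbb S$ be a category and $F:\mathbb S\to\CAT$ a pseudofunctor. We use the letter $\varphi$ for all its constraints $F(f')F(f)\cong F(f'f)$ and $\id\cong F(\id)$.

The category $\int F$ has as objects the pairs $(m,x)$ with $x\in F(m)$. An arrow $(m,x)\to(n,y)$ \textit{over} $f:m\to n$ is a pair $(f,\xi)$ with $\xi:F(f)x\to y$. The identities are $(\id,\varphi^{-1})$, and
\[(f',\zeta)(f,\xi)=\big(f'f,\ \zeta\circ F(f')\xi\circ\varphi^{-1}\big).\]
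An arrow $(f,\xi)$ is \textit{vertical} if $f$ is an identity, and \textit{cocartesian} if $\xi$ is invertible. Every object $(m,x)$ is the domain of a cocartesian arrow over any given $f:m\to n$, namely $(f,\id)$. Solving the composition formula for $\zeta$ gives the only other property that we need.

\begin{itemize}
\item[(C)] \textit{Let $e$ be cocartesian over $f$, and let $k$ be an arrow over $f'f$ with the same domain. There is a unique arrow $k'$ over $f'$ such that $k'e=k$. It is cocartesian if and only if $k$ is.}
\end{itemize}

A \textit{cone} of $F$ is a pseudonatural transformation $\top\to F$, where $\top$ is constant at the terminal category. It consists of objects $x^n\in F(n)$ and isomorphisms $\sigma_f:F(f)x^m\to x^n$ satisfying
\[\sigma_{f'f}\circ\varphi=\sigma_{f'}\circ F(f')\sigma_f,\qquad\sigma_{\id}\circ\varphi=\id.\]
These equations say exactly that $f\mapsto(f,\sigma_f)$ is a functor. So \textit{a cone is a functor $s:\mathbb S\to\int F$ which sends each $f$ to a cocartesian arrow over $f$}. Likewise, a modification of cones is a natural transformation with vertical components. We write $\Cone(F)$ for the resulting category.

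For a pseudofunctor $\A:\mathbb S\to\HH$ and an object $X$ of $\HH$, we put
\[\Cone(X,\A):=\Cone(\HH(X,\A-))\cong[\mathbb S,\HH]_{PS}(\underline X,\A),\]
where $\underline X$ is constant at $X$. A \textit{conical bilimit} of $\A$ is an object representing $\Cone(-,\A)$.

\section{Pseudo-Kan Extensions}\label{kan}

The category $\dD$ is $\Delta$ with a new initial object. Hence a pseudofunctor $\B:\dD\to\HH$ gives a cone $c_\B:\underline{\B(\ord0)}\to\B\jj$, formed by the $1$-cells $\B(!_n)$ and the constraints $\B(f)\B(!_m)\cong\B(!_n)$. Conversely, every cone $c:\underline L\to\A$ arises in this way from an extension of $\A$ to $\dD$, with value $L$ at $\ord0$ and strictly preserving the identity of $\ord0$.

In the same way, a pseudonatural transformation $\B\to\R$ on $\dD$ amounts to a pseudonatural transformation $\alpha:\B\jj\to\R\jj$, a $1$-cell $h:\B(\ord0)\to\R(\ord0)$, and an invertible modification $c_\R h\cong\alpha c_\B$. The components of this modification are the $2$-cells at the arrows $!_n$, and its axiom is the composition axiom for $f\circ{!_m}={!_n}$. The $2$-cell at the identity of $\ord0$ is forced by the unit axiom. Modifications decompose accordingly. Thus
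\begin{equation}\label{square}
\vcenter{\xymatrix@C=4em{
[\dD,\HH]_{PS}(\B,\R)\ar[r]\ar[d]\ar@{}[dr]|{\cong}&\HH(\B(\ord0),\R(\ord0))\ar[d]^{c_\R\circ-}\\
{[\Delta,\HH]_{PS}(\B\jj,\R\jj)}\ar[r]_-{-\circ c_\B}&\Cone(\B(\ord0),\R\jj)}}
\end{equation}
is a pseudopullback, that is, an iso-comma square of categories.

\begin{prop}\label{kanprop}
A pseudofunctor $\A:\Delta\to\HH$ has a conical bilimit if and only if $\PsRan_\jj\A$ exists. The bilimit is then $\PsRan_\jj\A(\ord0)$.
\end{prop}

\begin{proof}
Given a bilimit cone over $\A$, let $\R$ be the corresponding extension of $\A$. The right side of \eqref{square} is an equivalence for every $\B$, and so the left side is too. Hence $(\R,\id)$ is a right pseudo-Kan extension.

Conversely, let $(\R,\varepsilon)$ be a right pseudo-Kan extension and take $\B=\underline X$. The bottom of \eqref{square} is an isomorphism, so the top is an equivalence. We obtain equivalences
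\[\HH(X,\R(\ord0))\longleftarrow[\dD,\HH]_{PS}(\underline X,\R)\longrightarrow[\Delta,\HH]_{PS}(\underline X,\A)\cong\Cone(X,\A),\]
which are $2$-natural in $X$.
\end{proof}

\begin{rem}\label{comparison}
For $\A:\dD\to\HH$, the square \eqref{square} also shows that the comparison $\A(\ord0)\to\PsRan_\jj(\A\jj)(\ord0)$ is the $1$-cell induced by the cone $c_\A$.
\end{rem}

\section{Descent Objects}\label{descent}

We show that restricting cones from $\Delta$ to $\Delta_3$ is an equivalence. We treat morphisms first and objects second.

\begin{lem}\label{morphisms}
Let $\mathbb S$ be $\Delta$ or $\Delta_3$, and let $s,s'$ be cones of a pseudofunctor $F:\mathbb S\to\CAT$. Suppose that vertical arrows $\gamma_1:s(\ord1)\to s'(\ord1)$ and $\gamma_2:s(\ord2)\to s'(\ord2)$ are natural with respect to $\lst0,\lst1:\ord1\to\ord2$. Then they extend uniquely to a morphism $\gamma:s\to s'$.
\end{lem}

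\begin{proof}
By (C), naturality at $\lst0:\ord1\to\ord n$ determines a unique vertical arrow $\gamma_n$, which is the given one for $n=1,2$. Let $N$ be the set of arrows of $\mathbb S$ at which this family is natural. It is closed under composition, and by (C) it contains $f'$ whenever it contains $f$ and $f'f$.

Now $N$ contains every $\lst0$, and also $\lst1:\ord1\to\ord2$. The identities
\[\lst{0,i}\lst0=\lst0,\qquad\lst i=\lst{0,i}\lst1,\qquad f\lst0=\lst{f(0)}\]
show in turn that $N$ contains every $\lst{0,i}$, every $\lst i$, and every $f$.
\end{proof}

\begin{lem}\label{objects}
Let $F:\Delta\to\CAT$ be a pseudofunctor. Every cone $s$ of $F\tr$ is the restriction of a cone of $F$.
\end{lem}

\begin{proof}
We define the extension on maps that fix $0$, then on vertices, and then on all maps. Every arrow constructed is cocartesian by (C).

For $n\leq3$, put $e_n=s\lst0:s(\ord1)\to s(\ord n)$. For $n>3$, choose a cocartesian arrow $e_n$ over $\lst0:\ord1\to\ord n$ with domain $s(\ord1)$, and call its codomain $s(\ord n)$. If $g:\ord m\to\ord n$ fixes $0$, let $\widehat g$ be the arrow over $g$ with $\widehat g\,e_m=e_n$. By uniqueness, $g\mapsto\widehat g$ preserves composition, and $\widehat g=s(g)$ when $g$ is in $\Delta_3$.

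For $i\in\ord n$, define an arrow over $\lst i$ by
\[v_i:=\widehat{\lst{0,i}}\circ s\lst1:\quad s(\ord1)\to s(\ord2)\to s(\ord n).\]
The two properties of $g\mapsto\widehat g$ give
\begin{equation}\label{vertices}
\widehat g\,v_i=v_{g(i)}\ \text{ if }g(0)=0,\qquad\qquad v_i=s\lst i\ \text{ if }n\leq3.
\end{equation}

For an arbitrary $f:\ord m\to\ord n$, let $r(f)$ be the arrow over $f$ with $r(f)\,v_0=v_{f(0)}$. We claim that
\begin{equation}\label{claim}
r(f)\,v_i=v_{f(i)}\qquad\text{for all }i\in\ord m.
\end{equation}
Consider the commutative square below, in which $g$ and $h$ fix $0$ and $\lst{1,2}$ is in $\Delta_3$.
\[\xymatrix@C=7em{
\ord2\ar[r]^{g=\lst{0,i}}\ar[d]_{\lst{1,2}}&\ord m\ar[d]^f\\
\ord3\ar[r]_{h=\lst{0,f(0),f(i)}}&\ord n}\]
The arrows $r(f)\,\widehat g$ and $\widehat h\,s\lst{1,2}$ lie over the same map. By \eqref{vertices}, both give $v_{f(0)}$ when composed with $v_0:s(\ord1)\to s(\ord2)$, so they are equal by (C). Composing them with $v_1$ instead gives $r(f)\,v_i=\widehat h\,v_2=v_{f(i)}$, as claimed.

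By \eqref{claim}, $r(f')r(f)\,v_0=v_{f'f(0)}$, and therefore $r(f')r(f)=r(f'f)$. Clearly $r(\id)=\id$, so $r$ is a cone of $F$. If $f$ is in $\Delta_3$, then $s(f)\,v_0=v_{f(0)}$ by \eqref{vertices}, and so $r(f)=s(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The components of $\mathbb W\to\top$ are equivalences. Hence a descent object of $\A$ is the same thing as an object representing $\Cone(-,\A\tr)$. The restriction functor
\[\Cone(X,\A)\to\Cone(X,\A\tr)\]
is $2$-natural in $X$. By Lemma~\ref{morphisms}, morphisms on both sides correspond to the same pairs $(\gamma_1,\gamma_2)$, so this functor is fully faithful. By Lemma~\ref{objects}, it is surjective on objects. Thus a descent object of $\A$ is the same thing as a conical bilimit of $\A$, and Proposition~\ref{kanprop} finishes the proof.
\end{proof}

\section{Applications}\label{applications}

In \cite{LN}, the descent theorems are derived from results on commuting bilimits, which rest on a theory of idempotent pseudomonads. For Theorems~\ref{BR} and~\ref{pb} it is enough to look at cones.

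\subsection{The Beck--Chevalley condition}

The classical form of Theorem~\ref{BR} is due to B\'enabou and Roubaud~\cite{BR}. Kahn~\cite{Kahn} and Obradovi\'c~\cite{Obradovic} have given detailed proofs of it, and the formula $\theta_{01}=a_1\eta_0$ below is Kahn's key lemma. We use this formula for every pair of vertices, in either order. The identities \eqref{key} then account at once for associativity, the cocycle condition and invertibility.

\begin{proof}[Proof of Theorem~\ref{BR}]
For this proof it is convenient to make $\A$ strict. Enlarging the universe if necessary, replace $\HH$ by the biequivalent full sub-$2$-category of representable objects of $[\HH^\op,\CAT]_{PS}$. Replace $\A(\ord n)$ by $X\mapsto[\dD,\CAT]_{PS}(\dD(\ord n,-),\HH(X,\A-))$. This is strictly functorial in $\ord n$, and it is equivalent to the original diagram by the Yoneda lemma. The hypotheses and the conclusion are invariant under these replacements.

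Fix $X$ and put $F=\HH(X,\A-)$. We keep the names $u,l,T$ for the induced functors, and write $\eta,\epsilon,\mu$ for the unit, counit and multiplication. For an object or arrow $y$ of $F(\ord1)$ and $i\in\ord n$, write $y_i=F\lst i\,y$. If $y$ is in the image of $u$, then $y_i$ does not depend on $i$, because $\lst i\circ{!_1}={!_n}$. This applies to $Tx$, $Ta$ and $\mu_x$. For any arrow $a:Tx\to x$ and any $i,j\in\ord n$, the equations $\eta_x\circ a=Ta\circ\eta_{Tx}$ and $\id=\mu_x\circ\eta_{Tx}$ therefore give
\begin{equation}\label{key}
a_j\,\eta_i\,a_i=(a\circ Ta)_j\,(\eta_{Tx})_i,\qquad\qquad a_j=(a\circ\mu_x)_j\,(\eta_{Tx})_i,
\end{equation}
where $\eta_i$ abbreviates $(\eta_x)_i$. The mate in the statement is, at $x$, the transpose of $\eta_0$. So the hypothesis says that, for $n=1,2$ and all objects $x$ and $z$, the map
\begin{equation}\tag{$\mathrm{BC}_n$}
F(\ord n)\big((Tx)_0,z\big)\to F(\ord{n+1})\big(x_0,F(d^0)z\big),\qquad k\mapsto F(d^0)k\circ\eta_0
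\end{equation}
is bijective.

\textit{From cones to algebras.} Take a cone of $F\jj$, with first object $x\in F(\ord1)$ and isomorphisms $\sigma_f$. The arrows $\theta_{ij}=\sigma_{\lst j}^{-1}\sigma_{\lst i}:x_i\to x_j$ satisfy
\begin{equation}\label{cocycle}
\theta_{ii}=\id,\qquad\theta_{jk}\theta_{ij}=\theta_{ik},\qquad F(f)\theta_{ij}=\theta_{f(i)f(j)}.
\end{equation}
By $(\mathrm{BC}_1)$, there is a unique $a:Tx\to x$ with $\theta_{01}=a_1\eta_0$ in $F(\ord2)$. Applying $F\lst{i,j}$ gives $\theta_{ij}=a_j\eta_i$ whenever $i\leq j$. In $F(\ord1)$, we obtain $a\circ\eta_x=\id$. In $F(\ord3)$, we obtain $(a_2\eta_1a_1)\,\eta_0=a_2\,\eta_0$. By $(\mathrm{BC}_2)$, it follows that $a_1\eta_0a_0=a_1$ in $F(\ord2)$. Now \eqref{key} and $(\mathrm{BC}_1)$, applied to the object $Tx$, give $a\circ Ta=a\circ\mu_x$. Hence $(x,a)$ is an algebra.

\textit{Morphisms.} By Lemma~\ref{morphisms}, morphisms of cones correspond to arrows $g:x\to x'$ with $g_1\theta_{01}=\theta'_{01}g_0$. The two sides are $(g\circ a)_1\eta_0$ and $(a'\circ Tg)_1\eta_0$. By $(\mathrm{BC}_1)$, they agree exactly when $g$ is a morphism of algebras. So we have a fully faithful functor from cones to algebras.

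\textit{From algebras to cones.} Given an algebra $(x,a)$, put $\theta_{ij}=a_j\eta_i$ for all $i,j\in\ord n$. Then $\theta_{jk}a_j=a_k$ by \eqref{key}. This gives the middle equation of \eqref{cocycle}, and the other two are immediate. In particular, $\theta_{ji}$ is inverse to $\theta_{ij}$. By \eqref{cocycle}, the objects $x_0\in F(\ord n)$ and the isomorphisms $\sigma_f=\theta_{f(0)0}$ form a cone, whose algebra is $(x,a)$.

Our functor is therefore an equivalence, and it commutes with the projections to $F(\ord1)$. The canonical cone of $b\in F(\ord0)$ has $\theta_{01}=\id=(u\epsilon_b)_1(\eta_{ub})_0$, so it is sent to $(ub,u\epsilon_b)$. Thus the equivalence also commutes with the two comparisons from $F(\ord0)$. It is $2$-natural in $X$, because precomposition preserves the equation that determines $a$. The theorem follows from Theorem~\ref{main}, Proposition~\ref{kanprop}, Remark~\ref{comparison} and the Yoneda lemma.
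\end{proof}

\begin{rem}
The classical statement \cite[Theorem~1.4]{LN} is the case where $\A$ is the composite of a \v Cech nerve $D_p$ with an indexed category that has left adjoints and satisfies the Beck--Chevalley condition for kernel pairs. The square for $n=1$ comes from the kernel pair of $p$. The square for $n=2$ is obtained by pasting it with the square for the kernel pair of the second projection $E\times_BE\to E$, and mates respect pasting.
\end{rem}

\subsection{Pseudopullbacks}

The last step of the following proof, lifting along a fully faithful functor, is also the mechanism of \cite[Theorem~9.2]{LN}. The standard description of cones by cartesian transformations \cite[Tag~05TP]{Kerodon} lets us apply it without a general commutation theorem.

\begin{proof}[Proof of Theorem~\ref{pb}]
For a diagram $D$ in a category with pullbacks, let $\Cart(D)$ be the category of natural transformations $Y\to D$ whose naturality squares are pullbacks. Its arrows are all natural transformations over $D$. A cone of $\ord n\mapsto\mathbb B/D_p(\ord n)$, restricted to $\Delta$, is precisely an object of $\Cart(D_p\jj)$. Also, evaluation at $\ord0$ is an equivalence $\Cart(D_p)\to\mathbb B/D_p(\ord0)$. By Remark~\ref{comparison}, the comparison of $p$ is thus the restriction functor
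\[\rho_p:\Cart(D_p)\to\Cart(D_p\jj).\]

We may take $\mathbb B$ to be the iso-comma category of $F$ and $G$. The functors $S$ and $Z$ preserve pullbacks and jointly reflect isomorphisms. So a commutative square in $\mathbb B$ is a pullback exactly when its images under $S$ and $Z$ are. For every diagram $D$ in $\mathbb B$, it follows that $\Cart(D)$ is the iso-comma category of
\[\Cart(SD)\longrightarrow\Cart(FSD)\longleftarrow\Cart(ZD),\]
where the second functor is induced by $G$ and the isomorphism $GZ\cong FS$.

All the functors preserve \v Cech nerves. Hence $\rho_p$ is the functor between iso-comma categories induced by $\rho_{Sp}$, $\rho_{FSp}$ and $\rho_{Zp}$. These three are fully faithful, and so $\rho_p$ is too. Let $(y,z,\psi:Fy\cong Gz)$ be an object of its codomain. Since $\rho_{Sp}$ and $\rho_{Zp}$ are equivalences, we may suppose, after passing to an isomorphic object, that $y=\rho_{Sp}(y')$ and $z=\rho_{Zp}(z')$. Since $\rho_{FSp}$ is fully faithful, $\psi$ is the restriction of an isomorphism $\psi':Fy'\cong Gz'$. Then $\rho_p(y',z',\psi')=(y,z,\psi)$, so $\rho_p$ is an equivalence.
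\end{proof}

\end{document}
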